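# M-ESTIMATION WITH DEPENDENT ERRORS AND MANY PARAMETERS: WHEN VANISHING LEVERAGE SUFFICES

Claude

*Autonomous unpublished manuscript*

Huber suggested that, under symmetry, regression $M$-estimates might be asymptotically normal whenever the maximal leverage $h$ tends to zero, however many parameters are fitted. We prove this for smooth convex losses whose curvature decays at most exponentially, such as the pseudo-Huber and log-cosh losses. The design is arbitrary, and the errors may be dependent, subject to a logarithmic Sobolev or Poincaré inequality. The Bahadur remainder is $O(h^{1/2})$, with no factor involving the dimension or the sample size. For normal errors and bounded scores that are concave on $[0,\infty)$, the curvature condition is also necessary. For errors with polynomial tails, the classical limit fails for every bounded, odd, continuous and strictly increasing score.

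**1. Introduction.** Suppose that we observe

$$y_i=\mathbf x_i^\top\beta+e_i,\qquad 1\le i\le n,\tag{1}$$

where the vectors $\mathbf x_i\in\mathbb R^p$ are nonrandom and, like $p$, may depend on $n$. An $M$-estimate $\hat\beta_n$ is a minimizer of

$$\sum_{i=1}^n\rho(y_i-\mathbf x_i^\top\beta)\tag{2}$$

for a convex loss $\rho$. It resists outlying responses when the score $\psi=\rho'$ is bounded. Familiar bounded scores are $\max[-1,\min(x,1)]$ (Huber), $\operatorname{sgn}x$ (least absolute deviation, LAD), $x/\sqrt{1+x^2}$ (pseudo-Huber) and $\tanh x$ (log-cosh).

Let $h$ be the largest diagonal element of the hat matrix, so that $h\ge p/n$. For i.i.d. nonnormal errors with finite variance, all least squares contrasts are asymptotically normal if and only if $h\to0$ [8]. It is natural to ask whether robust estimates need more. Huber [8] proved their normality when $hp^2\to0$, and Yohai and Maronna [19] when $hp^{3/2}\to0$. Huber then conjectured that $hp\to0$ is enough, and suggested that $h\to0$ alone might do if the loss and the errors are symmetric ([9], Section 7.4).

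Portnoy [16] reached $(p\log n)^{3/2}/n\to0$ under further design conditions. Mammen [14] obtained an expansion when $hn^{1/3}(\log n)^{2/3}\to0$. See [7, 17] for nonsmooth losses. All of these results require independent errors and $p=o(n^{2/3})$. For $p$ proportional to $n$, random designs are treated in [3, 4, 12], among others. The closest fixed design result is that of Lei, Bickel and El Karoui [11]. It assumes independent errors, conditions on leave-one-out fits, and a positive lower bound on $\psi'$, which excludes bounded scores.

For dependent errors and fixed $p$, Wu [18] proved normality under $h\to0$. His errors are short-range dependent causal processes

$$e_i=G(\ldots,\varepsilon_{i-1},\varepsilon_i),\tag{3}$$

with i.i.d. innovations $\varepsilon_k$. Luo and Zhou [13] allow a growing dimension in a time series sieve model. Their Bahadur remainder is negligible for $p$ up to about $n^{1/2}$.

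We show that, under symmetry, $h\to0$ suffices in every dimension for a large class of bounded scores and light-tailed dependent errors. For balanced designs this is the whole range $p=o(n)$. We also find where the statement stops being true. With normal errors it holds for $\psi=\tanh$, but it fails for bounded scores whose derivative decays faster than exponentially. These include Huber's own score.

The difficulty is that $h$ may tend to zero arbitrarily slowly. Some fitted values are then far from their targets, and the Hessian of (2) can be nearly singular. We therefore use no bound that is uniform over the observations. Instead we argue by induction on the dimension. Tail bounds for a model with one parameter fewer show that the profile criterion of the remaining parameter has positive expected curvature. A deterministic monotonicity inequality turns this into tail bounds for the larger model, with the same constants.

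Several ingredients come from earlier work. Deleting one predictor is a device of [4, 11], and [11] applies Poincaré-type inequalities to the derivatives of an $M$-estimate. The curvature bound in Lemma 2(ii) is a form of Thomson's principle for electrical networks. The linear term is handled by projections, as in [6, 18].

Section 2 states the results. Section 3 checks the conditions for linear processes and nonlinear time series, and Section 4 contains the proofs.

**2. Main results.** By equivariance we take the true parameter to be $0$. Write $|\cdot|$ for the Euclidean norm, $\|\xi\|_q=(\mathbb E|\xi|^q)^{1/q}$ and $\|\xi\|=\|\xi\|_2$. Let $\Sigma_n=\sum_i\mathbf x_i\mathbf x_i^\top$ be nonsingular, and put

$$\mathbf z_i=\Sigma_n^{-1/2}\mathbf x_i,\qquad \hat\theta_n=\Sigma_n^{1/2}\hat\beta_n,\qquad h_i=|\mathbf z_i|^2,\qquad h=\max_ih_i .$$

The standardized contrasts $\mathbf c^\top\hat\beta_n/(\mathbf c^\top\Sigma_n^{-1}\mathbf c)^{1/2}$ are exactly the variables $\mathbf a^\top\hat\theta_n$ with $|\mathbf a|=1$. Let $e=(e_1,\ldots,e_n)^\top$, $T_n=\sum_i\psi(e_i)\mathbf z_i$ and $\gamma=\mathbb E\psi'(e_1)$. In the following conditions, $K,L\ge1$ and $\nu\in\{1/2,1\}$ do not depend on $n$.

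(A1) $\psi$ is differentiable, $0<\psi'\le1$ and $|\psi'(x)-\psi'(y)|\le L|x-y|$.

(A2) $\psi'(x)\ge L^{-1}\exp(-L|x|^\nu)$ for all $x$.

(A3) The $e_i$ are identically distributed, $\mathbb E|e_1|\le K$ and $\mathbb E\psi(e_1)=0$. For all $F\in\mathcal C^1(\mathbb R^n)$ with $\|F(e)\|<\infty$,

$$\operatorname{var}F(e)\le K^2\,\mathbb E|\nabla F(e)|^2.\tag{4}$$

If $\nu=1$, we also require, for such $F$ with $\|F(e)\|=1$, that

$$\mathbb E[F^2(e)\log F^2(e)]\le2K^2\,\mathbb E|\nabla F(e)|^2.\tag{5}$$

We speak of the *symmetric case* if $\psi$ is odd and the vectors $e$ and $-e$ have the same law. Put $\delta_n=h^{1/2}$ in the symmetric case and $\delta_n=(hp)^{1/2}$ otherwise.

(A4) $\delta_n\to0$.

The bound $\psi'\le1$ is a normalization. The scores $x/\sqrt{1+x^2}$, $x/(1+|x|)$ and $\arctan x$ satisfy (A1) and (A2) with $\nu=1/2$, and $\tanh x$ does so with $\nu=1$. The Poincaré inequality (4) and the logarithmic Sobolev inequality (5) restrict both the tails and the dependence. They require neither mixing nor conditional densities; see Section 3. The only condition on the design is (A4).

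2.1. *Asymptotic normality.* For errors of the form (3), let $\mathcal F_k=(\ldots,\varepsilon_{k-1},\varepsilon_k)$ and $\mathcal P_k\xi=\mathbb E(\xi|\mathcal F_k)-\mathbb E(\xi|\mathcal F_{k-1})$. Given unit vectors $\mathbf a=\mathbf a_n$, set $u_i=\mathbf a^\top\mathbf z_i$ and $\sigma_n^2=\operatorname{var}(\mathbf a^\top T_n)$. With residuals $\hat e_i=y_i-\mathbf x_i^\top\hat\beta_n$ and an integer $\ell=\ell_n$, define as in [15]

$$\hat\gamma=\frac1n\sum_i\psi'(\hat e_i),\qquad \hat\sigma_n^2=\sum_{i,j}\Big(1-\frac{|i-j|}{\ell}\Big)^+u_iu_j\psi(\hat e_i)\psi(\hat e_j).$$

THEOREM 1. *Assume* (A1)–(A4), (3) *and*

$$\sum_{k=0}^\infty\|\mathcal P_0\psi(e_k)\|<\infty.\tag{6}$$

*For any unit vectors $\mathbf a=\mathbf a_n$ with $\liminf\sigma_n>0$,*

$$\gamma\,\mathbf a^\top\hat\theta_n/\sigma_n\Rightarrow N(0,1).\tag{7}$$

*If $\ell\to\infty$ and $\ell h\to0$, then also $\hat\gamma\,\mathbf a^\top\hat\theta_n/\hat\sigma_n\Rightarrow N(0,1)$.*

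Condition (6) is Hannan's [6]. Since $\sum u_i^2=1$, we have $\liminf\sigma_n>0$ whenever the spectral density of $\psi(e_i)$ is bounded away from zero. In the symmetric case the usual confidence intervals are thus valid under the design condition of least squares.

2.2. *Bahadur representations.* Theorem 1 rests on a finite-sample bound, for which neither (3) nor stationarity is needed.

THEOREM 2. *Assume* (A1)–(A3). *There are $\delta_0>0$ and $C<\infty$, depending only on $K$ and $L$, with the following property. For all $n$ and $p$, every design with $\delta_n\le\delta_0$ and every unit vector $\mathbf a$,*

$$\|\mathbf a^\top(\gamma\hat\theta_n-T_n)\|\le C\delta_n\tag{8}$$

*and*

$$\mathbb E\exp(|\mathbf a^\top\hat\theta_n/C|^\nu)\le2.\tag{9}$$

*Moreover, $\|\gamma\hat\theta_n-T_n\|\le C(hp)^{1/2}$.*

REMARK 1. The order $h^{1/2}$ in (8) cannot be improved. In the location model with i.i.d. normal errors and $\psi=\tanh$, Taylor's formula gives
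$$\gamma\hat\theta_n-T_n=\hat\theta_n\Big[\gamma-n^{-1}\sum_i\psi'(e_i)\Big]+O_{\mathbb P}(n^{-1}).$$
This is of exact order $n^{-1/2}=h^{1/2}$.

2.3. *Necessity of the conditions.* Neither (A2) nor the restriction on the tails can be dropped, even for independent symmetric errors.

THEOREM 3. *Let the $e_i$ be i.i.d. $N(0,1)$. Let $\rho$ be even and convex, with a bounded right derivative $\psi$ that is positive on $(0,\infty)$. Let $\lambda(x)$ be the Lipschitz constant of $\psi$ on $[x,\infty)$, and assume that*

$$\liminf_{x\to\infty}x^{-1}\log\lambda(x)=-\infty.\tag{10}$$

*Then there is a sequence of designs with $h\to0$, together with unit vectors $\mathbf a$ and constants $c_n\to\infty$, such that $\mathbf a^\top\hat\theta_n/c_n$ converges in law to the uniform distribution on $\{-1,1\}$. This holds for any choice of minimizers.*

The theorem covers Huber's estimate and LAD, for which $\lambda(x)=0$ for large $x$. Together with Theorem 1 it gives a characterization.

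COROLLARY 1. *Let the $e_i$ be i.i.d. $N(0,1)$. Let $\psi$ be bounded and odd, with a Lipschitz derivative $\psi'\ge0$ that is nonincreasing on $[0,\infty)$, and let $\psi'(0)=1$. The following are equivalent.*

(i) *Whenever $h\to0$, all contrasts satisfy* (7).

(ii) *Whenever $h\to0$, all contrasts are asymptotically normal after some centering and scaling.*

(iii) *For some $L$ and all $x$, $\psi'(x)\ge L^{-1}\exp(-L|x|)$.*

PROOF. By Theorem 1, (iii) implies (i), and (i) implies (ii). If (iii) fails, then (10) holds because $\lambda=\psi'$ is monotone on $[0,\infty)$. Theorem 3 and the convergence of types theorem then rule out (ii). □

THEOREM 4. *Let the $e_i$ be i.i.d. and symmetric, with $\mathbb P(e_1\ge x)\ge cx^{-\alpha}$ for some $c,\alpha>0$ and all $x\ge1$. Let $\psi$ be bounded, odd, continuous and strictly increasing. Then there is a sequence of designs with $h\to0$, together with unit vectors $\mathbf a$, such that $|\mathbf a^\top\hat\theta_n|\to\infty$ in probability.*

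For Student errors with more than two degrees of freedom, the standardized least squares contrasts are asymptotically normal on these same designs.

REMARK 2. Let $\psi_0$ be any bounded, nondecreasing and nonconstant score, and let $\psi$ be its convolution with a Cauchy density $k$ of any scale. Then $\psi'(x)=\int k(x-y)\,d\psi_0(y)\ge c/(1+x^2)$, and a multiple of $\psi$ satisfies (A1) and (A2). So an arbitrarily slight smoothing brings Huber's estimate and LAD under Theorem 1. The kernel matters: LAD smoothed with a normal kernel satisfies (10).

REMARK 3. We do not settle the case of $\mathcal L^q$ losses with $1<q<2$. Nor do we treat discrete errors, or tails between exponential and polynomial.

**3. Applications.** A Lipschitz condition on the filter $G$ gives all the dependence conditions at once.

PROPOSITION 1. *Let $a_j\ge0$ and $A=\sum_{j\ge0}a_j<\infty$. Suppose that*

$$|G(\ldots,x_{-1},x_0)-G(\ldots,\tilde x_{-1},\tilde x_0)|\le\sum_{j\ge0}a_j|x_{-j}-\tilde x_{-j}|\tag{11}$$

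*on the set of sequences with $\sum a_j|x_{-j}|<\infty$. If $\varepsilon_0$ satisfies* (4), *or* (4) *and* (5), *with constant $K_0$, then $e$ does so with constant $AK_0$ for every $n$. Under* (A1), *condition* (6) *holds as well.*

PROOF. Replace $\varepsilon_j$ by $0$ for $j<-N$. By Young's inequality the resulting error vector is an $A$-Lipschitz function of finitely many innovations. Both inequalities pass to product measures with the same constant, and to $A$-Lipschitz images with the constant multiplied by $A$ [10]. Let $N\to\infty$ for bounded smooth $F$ with bounded gradient, and extend by truncation. Finally, $\|\mathcal P_0\psi(e_k)\|\le2a_k\|\varepsilon_0\|$. □

Every log-concave density on $\mathbb R$ satisfies (4) [1]. This includes the logistic and Laplace laws and Huber's least favorable law. Normal laws satisfy (5). So do their bounded perturbations [10], such as Tukey's contaminated normal law. If $G$ and $\psi$ are odd and $\varepsilon_0$ is symmetric, we are in the symmetric case.

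3.1. *Linear processes.* The process $e_i=\sum_{j\ge0}b_j\varepsilon_{i-j}$ satisfies (11) if $\sum|b_j|<\infty$. No invertibility or rate of decay is needed. For example, with centered Laplace innovations, Theorem 1 applies to the pseudo-Huber estimate on every sequence of designs with $h\to0$.

For Gaussian errors less is required. A normal vector with covariance matrix at most $K^2\mathrm{Id}_n$ satisfies (4) and (5). So Theorem 2 covers every centered stationary Gaussian sequence or lattice field with a bounded spectral density.

3.2. *Nonlinear time series.* Let $e_i=\phi(e_{i-1})+\varepsilon_i$, where $\phi$ has Lipschitz constant $\kappa<1$. The stationary solution satisfies (11) with $a_j=\kappa^j$. An odd example is the threshold model
$$\phi(x)=\alpha_1x+\alpha_2\max[-1,\min(x,1)],\qquad |\alpha_1|<1,\quad|\alpha_1+\alpha_2|<1.$$

**4. Proofs of results in Section 2.**

4.1. *Proof of Theorem* 2. In this subsection all constants depend only on $K$ and $L$.

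LEMMA 1. *There are $c_0,C_0>0$ such that the following hold.*

(i) *If $F$ is $1$-Lipschitz, then $\operatorname{var}F(e)\le K^2$ and $\|F(e)-\mathbb EF(e)\|_4\le C_0$.*

(ii) *If $A$ is closed and $\mathbb P(e\in A)\ge1/2$, then $\mathbb E\exp[c_0\operatorname{dist}(e,A)^{2\nu}]\le2$.*

(iii) $\mathbb E\exp(4L|e_1|^\nu)\le C_0$.

PROOF. The variance bound follows from (4) by smoothing. The Gromov–Milman theorem for $\nu=1/2$, and Herbst's argument for $\nu=1$, give
$$\mathbb P(|F(e)-\mathbb EF(e)|\ge x)\le C\exp(-cx^{2\nu})$$
for $1$-Lipschitz $F$; see [10], Sections 3.1 and 5.1. This proves (i). For (ii), take $F=\operatorname{dist}(\cdot,A)$, whose mean is at most $\sqrt2K$ by Chebyshev's inequality. For (iii), take $F(e)=e_1$. □

Let $\mathcal X\subset\mathbb R^n$ be the column space of the design, and let $H$ be the orthogonal projection onto it. Then $H_{ii}=\sum_jH_{ij}^2=h_i$ and $\sum h_i=p$. We apply $\psi$ and $\psi'$ to vectors coordinatewise.

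For a subspace $V\subset\mathcal X$ and $y\in\mathbb R^n$, let $f_V(y)$ minimize $\sum\rho(y_i-f_i)$ over $f\in V$. Put

$$s_V(y)=\psi(y-f_V(y)),\qquad D_V(y)=\operatorname{diag}\psi'(y-f_V(y)).$$

By (A1) and (A3), $\psi$ is strictly increasing and takes both signs. Hence $f_V(y)$ exists, is unique and is characterized by $s_V(y)\perp V$. By the implicit function theorem, $f_V$ is $\mathcal C^1$. For a unit vector $u\in V$, let $V_u=V\cap u^\perp$ and

$$g_{V,u}(b,y)=-u^\top s_{V_u}(y-bu).$$

This is the slope at $b$ of the criterion minimized over $\{f\in V:u^\top f=b\}$.

LEMMA 2. (i) *The map $y\mapsto g_{V,u}(b,y)$ is $1$-Lipschitz.*

(ii) *With $D=D_{V_u}(y-bu)$, we have $\partial g_{V,u}(b,y)/\partial b\ge(\sum_iu_i^2/D_{ii})^{-1}$.*

(iii) *If $g_{V,u}(b,\tilde y)\ge1$, then for every $y$,*

$$u^\top f_V(y)\le b+|y-\tilde y|^2/4.\tag{12}$$

PROOF. Since $0<\psi'\le1$, all $r,\tilde r\in\mathbb R^n$ satisfy

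$$[\psi(r)-\psi(\tilde r)]^\top(r-\tilde r)\ge|\psi(r)-\psi(\tilde r)|^2.\tag{13}$$

(i) For any subspace $W$, the vector $\Delta=s_W(y)-s_W(\tilde y)$ is orthogonal to $W$. So (13) gives $|\Delta|^2\le\Delta^\top(y-\tilde y)$, and $s_W$ is $1$-Lipschitz.

(ii) Let $w$ be the derivative in $b$ of $bu+f_{V_u}(y-bu)$. Then $w-u\in V_u$. The derivative of $s_{V_u}(y-bu)$ is $-Dw$, and it is orthogonal to $V_u$. Hence $\partial g_{V,u}/\partial b=u^\top Dw=w^\top Dw$. By Schwarz's inequality,
$$1=(u^\top w)^2\le(w^\top Dw)(u^\top D^{-1}u).$$

(iii) Put $f=f_V(y)$, $s=s_V(y)$, $\tilde f=bu+f_{V_u}(\tilde y-bu)$ and $\tilde s=\psi(\tilde y-\tilde f)$. Then $s\perp V$, $\tilde s\perp V_u$ and $f-\tilde f-(u^\top f-b)u\in V_u$. By (13),

$$\begin{aligned}(u^\top f-b)\,g_{V,u}(b,\tilde y)&=(s-\tilde s)^\top(f-\tilde f)\\&\le(s-\tilde s)^\top(y-\tilde y)-|s-\tilde s|^2\le|y-\tilde y|^2/4.\end{aligned}$$

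This gives (12) if $u^\top f>b$, and otherwise (12) is trivial. □

We now fix the constants of the induction:

$$M^2=L^2\exp(2L)(2C_0)^{1/2},\qquad b_0=2M(1+K).$$

Call a subspace $V\subset\mathcal X$ *regular* if

$$\mathbb P[g_{V,u}(b_0,e)\ge1]\ge1/2\quad\text{for every unit vector }u\in V.$$

LEMMA 3. *There is a constant $C_1$ with the following property. Let $V$ be regular, let $x\in\mathbb R^n$ be nonrandom with $|x|\le b_0$, and let $f=f_V(e-x)$. Then*

$$\mathbb E\exp(|u^\top f/C_1|^\nu)\le2\quad\text{for all }u\in V\text{ with }|u|\le1,\tag{14}$$

*and $\|f_i\|_4\le Ch_i^{1/2}$. If also $\max_i|x_i|\le1$ and $4L(C_1h^{1/2})^\nu\le1$, then $D=D_V(e-x)$ satisfies*

$$\|1/D_{ii}\|\le M,\qquad1\le i\le n.\tag{15}$$

PROOF. For a unit vector $u\in V$, the closed sets $A_\pm=\{y:g_{V,\pm u}(b_0,y)\ge1\}$ have probability at least $1/2$. By (12),

$$\pm u^\top f\le b_0+b_0^2/2+\operatorname{dist}(e,A_\pm)^2/2.$$

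So (14) follows from Lemma 1(ii) and the inequalities of Schwarz and Jensen.

The projection of the $i$th coordinate vector onto $V$ has length at most $h_i^{1/2}$. Thus $f_i=h_i^{1/2}u^\top f$ for some nonrandom $u\in V$ with $|u|\le1$, which bounds $\|f_i\|_4$. Under the extra assumptions it also gives $\mathbb E\exp(4L|f_i|^\nu)\le2$. By (A2), Schwarz's inequality and Lemma 1(iii),

$$\mathbb ED_{ii}^{-2}\le L^2\,\mathbb E\exp[2L(|e_i|^\nu+1+|f_i|^\nu)]\le M^2.\qquad\square$$

The bound $M$ in (15) does not involve $b_0$ or $C_1$. This is what allows the induction to close.

Let $D^0=\operatorname{diag}\psi'(e)$. For a unit vector $u\in\mathcal X$, put $\zeta=H(\gamma u-D^0u)$. The coordinate $\zeta_i=\sum_jH_{ij}u_j[\gamma-\psi'(e_j)]$ has mean zero. As a function of $e$, it has Lipschitz constant at most $L(\sum_jH_{ij}^2u_j^2)^{1/2}$. By Lemma 1(i),

$$\sum_i\|\zeta_i\|_4^2\le C\sum_ju_j^2h_j\le Ch.\tag{16}$$

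LEMMA 4. *There is a constant $C_2$ such that, for every regular $V$ and every unit vector $u\in\mathcal X$,*

$$|\mathbb E\,u^\top[s_V(e)+\gamma f_V(e)]|\le C_2\delta_n.$$

PROOF. In the symmetric case $f_V$ and $s_V$ are odd, so the mean is zero. Otherwise let $f=f_V(e)$. By Taylor's formula and $Hf=f$,

$$|u^\top[s_V(e)+\gamma f]-u^\top\psi(e)-\zeta^\top f|\le L\sum_i|u_i|f_i^2.$$

We have $\mathbb Eu^\top\psi(e)=0$. By Lemma 3 and (16), $\mathbb E|\zeta^\top f|\le\|\zeta\|\,\|f\|\le C(hp)^{1/2}$. Also $\sum|u_i|\mathbb Ef_i^2\le C(\sum h_i^2)^{1/2}\le C(hp)^{1/2}$. □

PROPOSITION 2. *Choose $\delta_0>0$ so that $b_0\delta_0\le1$, $4L(C_1\delta_0)^\nu\le1$ and $C_2\delta_0\le1$. If $\delta_n\le\delta_0$, then every subspace of $\mathcal X$ is regular.*

PROOF. We use induction on the dimension. The zero subspace is regular. Let $u\in V$ be a unit vector and write $g=g_{V,u}$. By the induction hypothesis, $V_u$ is regular.

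For $0\le b\le b_0$, the vector $x=bu$ has $|x|\le b_0$ and $|x_i|\le b_0h^{1/2}\le1$. So (15) applies to $D_{V_u}(e-bu)$. Lemma 2(ii) and Jensen's inequality give

$$\mathbb E\,\partial g(b,e)/\partial b\ge1/M,\qquad0\le b\le b_0.$$

Since $u^\top f_{V_u}(e)=0$, Lemma 4 gives $|\mathbb Eg(0,e)|\le1$. Therefore
$$\mathbb Eg(b_0,e)\ge b_0/M-1=1+2K.$$
By Lemmas 1(i) and 2(i), $\operatorname{var}g(b_0,e)\le K^2$. Chebyshev's inequality yields $\mathbb P[g(b_0,e)<1]\le1/4$. □

PROOF OF THEOREM 2. Let $u_i=\mathbf a^\top\mathbf z_i$, $f=f_{\mathcal X}(e)$ and $D=D_{\mathcal X}(e)$. Then $u$ is a unit vector in $\mathcal X$ and $\mathbf a^\top\hat\theta_n=u^\top f$. By Proposition 2, $\mathcal X$ is regular, so (14) gives (9).

The remainder in (8) is $R=\gamma u^\top f-u^\top\psi(e)$. Since $u^\top s_{\mathcal X}(e)=0$, Lemma 4 gives $|\mathbb ER|\le C_2\delta_n$. It remains to bound the variance.

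Let $w\in\mathcal X$ solve $HDw=u$. Differentiating $H\psi(e-f)=0$ gives $HD\,df=HD\,de$. Hence $u^\top df=w^\top D\,df=w^\top D\,de$. With $v=\gamma w-u\in\mathcal X$, we obtain

$$\nabla R=\gamma Dw-D^0u=Dv+(D-D^0)u.\tag{17}$$

By (A1) and Lemma 3, $\|D_{ii}-D^0_{ii}\|_4\le Ch^{1/2}$. So $\mathbb E|(D-D^0)u|^2\le Ch$. Together with (16), the same bound shows that $\eta=\zeta+(D^0-D)u$ satisfies $\sum_i\|\eta_i\|_4^2\le Ch$.

Now $HDv=\gamma u-HDu=H\eta$. Therefore
$$v^\top Dv=v^\top\eta\le(v^\top Dv)^{1/2}(\eta^\top D^{-1}\eta)^{1/2}.$$
Since $D_{ii}\le1$, (15) gives

$$\mathbb E|Dv|^2\le\mathbb E\,v^\top Dv\le\sum_i\mathbb E(\eta_i^2/D_{ii})\le M\sum_i\|\eta_i\|_4^2\le Ch.$$

By (4) and (17), $\operatorname{var}R\le Ch$, which proves (8).

Finally, the mean of $\gamma\hat\theta_n-T_n$ has length at most $C_2\delta_n$, and each of its $p$ coordinates has variance at most $Ch$. This proves the last assertion. □

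4.2. *Proof of Theorem* 1. Let $\xi_i=\psi(e_i)$ and $\xi_i^{(m)}=\mathbb E(\xi_i|\varepsilon_{i-m},\ldots,\varepsilon_i)$. For each $k$, the variables $\mathcal P_{i-k}(\xi_i-\xi_i^{(m)})$, $1\le i\le n$, are orthogonal. Hence

$$\Big\|\sum_iu_i(\xi_i-\xi_i^{(m)})\Big\|\le\sum_{k\ge0}\|\mathcal P_0(\xi_k-\xi_k^{(m)})\|.\tag{18}$$

The $k$th term is at most $\min(2\|\mathcal P_0\xi_k\|,\|\xi_0-\xi_0^{(m)}\|)$. By (6), the right side tends to $0$ as $m\to\infty$, and it does not depend on $n$.

For a sum of centered $m$-dependent variables with total variance one, the Kolmogorov distance to $N(0,1)$ is at most a constant, depending on $m$, times the sum of the third absolute moments ([2], Theorem 2.6). Here $\sum|u_i|^3\le h^{1/2}\to0$ and $\mathbb E|\xi_0|^3<\infty$. So $\sum u_i\xi_i^{(m)}$, divided by its standard deviation, is asymptotically normal for each large $m$. By (18), $\mathbf a^\top T_n/\sigma_n\Rightarrow N(0,1)$, and (7) follows from (8).

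By Lemmas 1(i) and 3, $\|\hat\gamma-\gamma\|\le Ch^{1/2}+KLn^{-1/2}\to0$.

The matrix with entries $(1-|i-j|/\ell)^+$ is nonnegative definite and has norm at most $\ell$. Define $\tilde\sigma_n$ like $\hat\sigma_n$, with $e_i$ in place of $\hat e_i$. Then
$$\|\hat\sigma_n-\tilde\sigma_n\|^2\le\ell\sum_iu_i^2\,\mathbb E(\hat e_i-e_i)^2\le C\ell h.$$
As a function of $e$, $\tilde\sigma_n$ is $(\ell h)^{1/2}$-Lipschitz, so $\operatorname{var}\tilde\sigma_n\le K^2\ell h$. Lastly, (6) makes the covariances of $(\xi_i)$ summable, and so

$$|\mathbb E\tilde\sigma_n^2-\sigma_n^2|\le\sum_{k\in\mathbb Z}\min(1,|k|/\ell)\,|\operatorname{cov}(\xi_0,\xi_k)|\to0.$$

Thus $\|\hat\sigma_n-\sigma_n\|\to0$, and Slutsky's theorem completes the proof. □

4.3. *Proof of Theorem* 3. In this proof and the next, every row of the design occurs at least $m$ times, where $m\to\infty$. Then $\Sigma_n\ge m\mathbf x_i\mathbf x_i^\top$ for each $i$, so $h\le1/m$. Put $B=\sup\psi$ and normalize $\rho(0)=0$.

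The design consists of many blocks. In a small fraction of them the criterion is almost flat, and one weak common signal pushes all of these in the same direction.

*One block.* Let $\Lambda\ge1$ and $J=\lceil3Bm(\Lambda+3)/\psi(1)\rceil$. A block has two parameters $(b,t)$, $2m+J$ observations and the criterion

$$W(b,t)=\sum_{i=1}^m[\rho(e_i-b-t)+\rho(e_{m+i}-b+t)]+\sum_{j=1}^J\rho\Big(e_{2m+j}-\frac{t}{\Lambda+3}\Big).$$

Let $\Psi(b)=\min_tW(b,t)$. We have $\psi(1)(|x|-1)\le\rho(x)\le B|x|$. Comparing with $W(0,0)$ shows that, for large $m$ and $|\tau|\le1$, every minimizer of $\Psi(b)-\tau b$ satisfies
$$|b|\le U:=C\sum_{i\le2m+J}(1+|e_i|).$$
Let $b(\tau)$ be the midpoint of the set of minimizers. If $\tau<\tilde\tau$, each minimizer at $\tau$ is at most each minimizer at $\tilde\tau$. So $\mu(\tau)=\mathbb Eb(\tau)$ is nondecreasing. By symmetry it is odd.

Let $E$ be the event that $|e_i|\le1$ for all $i\le2m$ and $e_{2m+j}\ge3$ for all $j\le J$. On $E$, for $t\le\Lambda+3$, the slope of $W$ in $t$ is at most $2mB-J\psi(1)/(\Lambda+3)<0$. So the minimum over $t$ is attained in $[\Lambda+3,\infty)$. For such $t$ and $|b|\le1$,

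$$\Big|\frac{\partial W}{\partial b}\Big|=\Big|\sum_{i=1}^m[\psi(t+b-e_i)-\psi(t-b+e_{m+i})]\Big|\le4m\lambda(\Lambda).$$

Hence, on $E$, we have $b(\tau)\ge1$ and $b(-\tau)\le-1$ whenever $4m\lambda(\Lambda)<\tau\le1$.

There is a constant $C_3$, depending only on $\rho$, such that $Q=\exp(C_3m\Lambda)$ satisfies $Q\ge m$, $\mathbb P(E)\ge1/Q$ and $\|U\|\le Q$. By (10) we can choose $\Lambda=\Lambda_m$ with $4m\lambda(\Lambda)<Q^{-m}$. Since $\mu(\tau)=\mathbb E[b(\tau)-b(-\tau)]/2$, it follows that

$$Q^{-1}\le\mu(\tau)\le Q,\qquad Q^{-m}\le\tau\le1.\tag{19}$$

Let $\tau_j=Q^{-10}m^{-j}$ for $0\le j\le k:=\lfloor(m-10)\log Q/\log m\rfloor$. By (19), the product of the $k$ ratios $\mu(\tau_{j-1})/\mu(\tau_j)$ is at most $Q^2$. So for some $\tau_*=\tau_j$ with $j\ge1$,

$$1\le\mu(m\tau_*)/\mu(\tau_*)\le Q^{2/k}\to1.\tag{20}$$

*The full design.* Take $N=\lceil Q^5\rceil$ blocks with parameters $(b_g,t_g)$, and let $S=\sum_gb_g$. Add $m$ observations with mean $\tau_*S$ and errors $\tilde e_i$.

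At a minimizer of (2), each $\hat b_g$ minimizes $\Psi_g(b)-\hat\tau b$. Here $\hat\tau=\tau_*\sum_{i\le m}s_i$, and $s_i$ is a subgradient of $\rho$ at $\tilde e_i-\tau_*\hat S$. For large $m$ we have $|\hat\tau|\le BQ^{-10}\le1$. Hence $|\hat S|\le\sum_gU_g=O_{\mathbb P}(Q^6)$ and $\tau_*\hat S=o_{\mathbb P}(1/m)$.

Since $\psi$ is bounded and monotone, $\mathbb E[\psi(\tilde e_i+1/m)-\psi(\tilde e_i-1/m)]=O(1/m)$. Thus
$$\hat\tau/\tau_*=\sum_{i\le m}\psi(\tilde e_i)+O_{\mathbb P}(1).$$
By the central limit theorem, each of the events $\{\tau_*<\hat\tau<m\tau_*\}$ and $\{\tau_*<-\hat\tau<m\tau_*\}$ has probability tending to $1/2$.

On the first event,
$$\sum_gb_g(\tau_*)\le\hat S\le\sum_gb_g(m\tau_*).$$
Both sums have standard deviation at most $N^{1/2}Q=o(N/Q)$. By (19) and (20), both equal $N\mu(\tau_*)[1+o_{\mathbb P}(1)]$. The second event is symmetric. So $\hat S/[N\mu(\tau_*)]$ has the stated two-point limit.

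Finally, write $S=\mathbf c^\top\beta$. Average the first $2m$ observations of each block and sum over the blocks. This is a linear unbiased estimate of $S$ with variance $N/(2m)$. By the Gauss–Markov theorem, $\mathbf c^\top\Sigma_n^{-1}\mathbf c\le N$. Hence
$$c_n:=N\mu(\tau_*)/(\mathbf c^\top\Sigma_n^{-1}\mathbf c)^{1/2}\ge N^{1/2}/Q\to\infty.\qquad\square$$

4.4. *Proof of Theorem* 4. Fix $m$ and an integer $k>2\cdot4^{\alpha m}$. On the complete $k$-ary tree of depth $d$, give each vertex $v$ its own $m$ observations with location $t_v$. The values at the leaves are the free parameters. At every other vertex, $t_v$ is one third of the sum of the values at its children.

For $|\tau|\le mB/2$, minimize (2) plus $\tau t_{\rm root}$, and let $t_d(\tau)$ be the resulting value at the root. The root's own terms plus $\tau t_{\rm root}$ are bounded below, so the minimizer exists. It is unique by strict convexity, and $t_d(\tau)$ is nonincreasing in $\tau$. Put $X_d=t_d(0)$, which is the $M$-estimate of $t_{\rm root}$, and $Y_d=t_d(mB/2)$. We claim that $(X_d)_{d\ge0}$ is not tight.

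Consider the problem that defines $Y_{d+1}$, and let $e_1,\ldots,e_m$ be the errors at the root. By the first-order conditions, each of the $k$ subtrees solves its own problem with

$$\tau=\frac13\Big[\frac{mB}2-\sum_{i=1}^m\psi(e_i-Y_{d+1})\Big]\in\Big(-\frac{mB}6,\frac{mB}2\Big).$$

Let $(X_{d,j},Y_{d,j})$, $j\le k$, be the independent copies of $(X_d,Y_d)$ that belong to the subtrees. Since $\tau<mB/2$,

$$Y_{d+1}\ge\frac13\sum_{j=1}^kY_{d,j}.\tag{21}$$

Let $Y^\circ$ solve $\sum_{i\le m}\psi(e_i-Y^\circ)=mB/2$. It has the law of $Y_0$. If $Y_{d+1}<Y^\circ$, then $\tau<0$. Therefore

$$\min\Big(Y^\circ,\frac13\sum_{j=1}^kX_{d,j}\Big)\le Y_{d+1}\le X_{d+1}.\tag{22}$$

Suppose that $(X_d)$ is tight. By (22), so is $(Y_d)$. Choose $y\ge1$ with $\mathbb P(|Y_d|>y)\le1/(2k)$ for all $d$, and let $x\ge ky$. If one $Y_{d,j}$ is at least $4x$ and the others lie in $[-y,y]$, then $Y_{d+1}\ge x$ by (21). These $k$ events are disjoint, so

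$$\mathbb P(Y_{d+1}\ge x)\ge(k/2)\,\mathbb P(Y_d\ge4x).$$

Let $\psi(x_0)=B/2$. Then $\mathbb P(Y_0\ge x)\ge\mathbb P(e_1\ge x+x_0)^m$. Iterating gives

$$1\ge\mathbb P(Y_d\ge x)\ge(k/2)^dc^m(4^dx+x_0)^{-\alpha m}.$$

By the choice of $k$, the right side tends to infinity with $d$. This contradiction proves the claim.

Hence there is $\pi_m>0$ such that, for every $x$, some depth $d$ has $\mathbb P(|X_d|>x)\ge\pi_m$. Let $N=\lceil m/\pi_m\rceil$, and choose $d$ for $x=N^{1/2}$. The design consists of $N$ disjoint copies of this tree, and $S=\mathbf c^\top\beta$ is the sum of the root values. As in Section 4.3, $\mathbf c^\top\Sigma_n^{-1}\mathbf c\le N/m$.

The estimate $\hat S$ is a sum of $N$ independent symmetric variables. The number $r$ of them that exceed $N^{1/2}$ in absolute value is binomial with mean at least $m$. So $r\to\infty$ in probability as $m\to\infty$. Given the absolute values, the signs are independent and fair. By the Littlewood–Offord inequality of Erdős [5], the conditional probability that $|\hat S|<N^{1/2}$ is at most $\binom r{\lfloor r/2\rfloor}2^{-r}$, which tends to zero. Thus
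$$|\hat S|/(\mathbf c^\top\Sigma_n^{-1}\mathbf c)^{1/2}\ge m^{1/2}$$
with probability tending to one. □
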